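\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}^{\mathrm{gr}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
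\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\TExt}{\widehat{\operatorname{Ext}}{}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Equivalences commuting with rotation are standard]{Equivalences of Kuznetsov components commuting with rotation are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; Secondary 14J45, 13D09, 18G80}
\keywords{Categorical Torelli theorem, Kuznetsov component, rotation functor, autoequivalence group, Perry's conjecture, graded singularity category}

\begin{document}

\begin{abstract}
Let $(X,H)$ be a smooth polarized Fano variety of dimension $n$ with $-K_X=rH$. For $r\le n-2$ we classify the equivalences from its Kuznetsov component to that of another polarized Fano variety which commute with the rotation functors: up to rotation and shift, each is induced by an isomorphism of polarized varieties. Nothing is assumed about the linear system $|H|$. In particular, for every smooth Fano variety of dimension at least three, the autoequivalence group of $\cO_X^\perp$ is generated by $\Aut(X)$, the Serre functor and the shift. The bound on $r$ is sharp. For $r=n-1$ the Kuznetsov component with its rotation functor still determines $(X,H)$, and Perry's conjecture follows in all dimensions. The classification extends to Fano varieties with Gorenstein canonical singularities and to strict Calabi--Yau varieties.

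The proof takes place in the graded singularity categories of the two section rings. We match their generators one at a time until we can also match a relation. This relation produces an action of the Weyl algebra, which forces the equivalence to preserve the residue field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{What are the symmetries of a Kuznetsov component?}
The theorem of Bondal and Orlov \cite{BO01} for a smooth Fano variety $X$ has two parts. The first recovers $X$ from $\Db(X)$. The second lists all equivalences: they are composed of isomorphisms, twists by line bundles and shifts. Categorical Torelli theorems extend the first part to a semiorthogonal component of $\Db(X)$. Analogues of the second part have been obtained family by family, for instance for very general cubic fourfolds \cite{Huy17}, for cubic threefolds and some other Fano threefolds \cite{Liu23,FLZ24}, and for quartic del Pezzo surfaces \cite{LM00,Ela26}. In this paper we prove an analogue of the second part for Fano varieties in general.

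\subsection{Kuznetsov components and rotation functors}
A \emph{polarized Fano variety} is a pair $(X,H)$, where $X$ is a Fano variety and $H$ is an ample line bundle with $-K_X=rH$ for an integer $r\ge1$. Its Kuznetsov component and its rotation functor \cite{Kuz19} are
\begin{equation}\label{eq:Ku}
\begin{gathered}
\Ku(X,H)=\langle\cO_X,\cO_X(H),\dots,\cO_X((r-1)H)\rangle^\perp\subset\Perf(X),\\
\Rot_X(F)=\Cone\bigl(\RG(X,F(H))\otimes\cO_X\to F(H)\bigr).
\end{gathered}
\end{equation}
The Serre functor of $\Ku(X,H)$ is $\mathsf S=\Rot_X^{-r}[\dim X]$. An equivalence $\Phi\colon\Ku(X,H_X)\to\Ku(Y,H_Y)$ \emph{commutes with rotation} if $\Phi\Rot_X\simeq\Rot_Y\Phi$. We call it \emph{standard} if
\[
\Phi\simeq f_*\circ\Rot_X^{m}[l]
\]
for some $m,l\in\ZZ$ and some isomorphism $f\colon X\to Y$ with $f^*H_Y\simeq H_X$.

\subsection{The classification of equivalences}
Our starting point is the theorem of Lin and Zhang \cite[Theorem~1.1]{LZ26a}. Suppose that $X$ and $Y$ have the same dimension $n$ and the same $r\le n-2$. They prove that an equivalence commuting with rotation forces $(X,H_X)\simeq(Y,H_Y)$ in two situations: when both polarizations are very ample, and when both are globally generated and the image of $X$ under $|H_X|$ has a hypersurface as projective dual. We remove these hypotheses, and we determine the equivalence itself.

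\begin{theorem}[Equivalences are standard]\label{thm:A}
Let $(X,H_X)$ and $(Y,H_Y)$ be smooth polarized Fano varieties, with $-K_X=rH_X$ and $r\le\dim X-2$. Then every equivalence $\Ku(X,H_X)\simeq\Ku(Y,H_Y)$ commuting with rotation is standard.
\end{theorem}

The reconstruction statement holds for one more value of $r$, that is, for everything except projective spaces and quadrics with their hyperplane classes \cite{KO73}.

\begin{theorem}[Categorical Torelli theorem in the full range]\label{thm:B}
Let $(X,H_X)$ and $(Y,H_Y)$ be smooth polarized Fano varieties, with $-K_X=rH_X$ and $r\le\dim X-1$. If there is an equivalence $\Ku(X,H_X)\simeq\Ku(Y,H_Y)$ commuting with rotation, then $(X,H_X)\simeq(Y,H_Y)$.
\end{theorem}

Neither theorem makes a numerical assumption on $Y$, and both bounds are sharp (Example~\ref{ex:sharp}). The proof of Theorem~\ref{thm:A} also applies to singular varieties and to $r=0$.

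\begin{theorem}[Singular Fano and Calabi--Yau varieties]\label{thm:C}
Let $X$ be an integral projective Gorenstein variety of dimension $n$, and $H_X$ an ample line bundle with $\omega_X\simeq H_X^{-r}$ and $0\le r\le n-2$. Assume that $H^i(X,H_X^m)=0$ for $0<i<n$ and all $m$. Let $(Y,H_Y)$ satisfy the same conditions, possibly with other values of $n$ and $r$. Then every equivalence $\Ku(X,H_X)\simeq\Ku(Y,H_Y)$ commuting with rotation is standard.
\end{theorem}

By Kawamata--Viehweg vanishing this covers Fano varieties with Gorenstein canonical singularities. For a K3 surface or a strict Calabi--Yau manifold, $\Ku(X,H)=\Db(X)$, and $\Rot_X$ is tensoring by $H$ followed by the spherical twist in $\cO_X$. In that case the theorem computes the centralizer of this autoequivalence.

\subsection{Perry's conjecture and autoequivalences}
Perry conjectured that a smooth Fano variety $X$ is determined by the category $\cO_X^\perp=\Ku(X,-K_X)$; see \cite[Conjecture~1.4]{LZ26a}, where the case of del Pezzo surfaces is also reviewed. In dimension at least three, Lin and Zhang prove the conjecture under the above conditions on $|-K|$, and under a bound on the degrees of the equations of a pluri-anticanonical embedding \cite[Theorems~1.5 and~1.8]{LZ26a}. They report that the very ample case is also treated in a preprint of Ma \cite{Ma26}. Our theorems give the conjecture together with a description of all equivalences.

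\begin{corollary}\label{cor:Perry}
Let $X$ and $Y$ be smooth Fano varieties and $\Phi\colon\cO_X^\perp\to\cO_Y^\perp$ an equivalence. Then $X\simeq Y$. If $\dim X\ge3$, then $\Phi\simeq f_*\circ\mathsf S^m[l]$ for an isomorphism $f\colon X\to Y$ and integers $m,l$. In this case the homomorphism
\[
\Aut(X)\times\ZZ^2\longrightarrow\Aut(\cO_X^\perp),\qquad(f,m,l)\longmapsto f_*\circ\mathsf S^m[l],
\]
is surjective, and it is bijective unless the anticanonical ring of $X$ is a hypersurface ring.
\end{corollary}

\begin{remark}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $r\ge2$ the compatibility with rotation cannot be omitted in general, because of cubic fourfolds. For Torelli theorems for hypersurfaces, with and without this compatibility, see \cite{HR19,Pir24,LZ25,LRZ24,LZ26b}.
\item Under their hypotheses on $|H|$, Lin and Zhang also allow orthogonal collections of exceptional sheaves in place of $\cO_X$. We do not treat that variant.
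\end{enumerate}
\end{remark}

\subsection{Outline of the proof and the new ingredients}
Let $A$ and $B$ be the section rings of $(X,H_X)$ and $(Y,H_Y)$. Orlov's theorem turns the two Kuznetsov components into graded singularity categories, and rotation into the twist of the grading. Let $M$ be the image under $\Phi$ of the residue field of $A$. We show that $M$ is the residue field of $B$, up to twist and shift; Koszul duality then produces the isomorphism. Hypersurface rings need only a short separate argument. For all other rings there are three steps.

\emph{Step 1: generators.} The stable cohomology of the residue field has a gap of width $n-r$. Because of it, a generator of $B$ of lowest weight acts on the category like a generator of $A$. We make this identification coherent, and show that matching a generator of weight $a$ widens the gap by $a-1$. The symmetry of the Hilbert series removes the one obstruction that remains, so the process can be continued.

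\emph{Step 2: one relation.} A relation of lowest weight can then be matched too. It gives a derivation $D$ and a class $\chi$ with $D\chi=1$. We deduce that tensoring $M$ with any perfect complex gives a sum of shifted and twisted copies of $M$.

\emph{Step 3: the residue field.} This splitting property, combined with the Weyl relation between $D$ and $\chi$, identifies $M$ with the residue field.

Several ingredients come from earlier work. The action of sections as natural transformations is the basis of \cite{HR19,Pir24,HK24}. The gap is the algebraic counterpart of the kernel estimate \cite[Proposition~3.2]{LZ26a}, and we derive it from the description of stable cohomology in \cite{Mar96,AV07}. Our coherent identifications are systems of higher homotopies in the sense of Shamash and Eisenbud \cite{Sha69,Eis80}; they play the part that Seidel's noncommutative divisors play in \cite{LZ26a}. The freeness argument in Step~3 is modelled on the fundamental theorem on Hopf modules. The new ingredients are the widening of the gap, which is what makes assumptions on $|H|$ unnecessary, and the use of a relation to identify the functor.

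\subsection{Organization and logical structure}
Section~\ref{sec:prelim} translates the problem into a statement about graded rings, Theorem~\ref{thm:ring}. Sections~\ref{sec:gen}, \ref{sec:rel} and~\ref{sec:res} carry out Steps~1, 2 and~3. Section~\ref{sec:main} proves Theorem~\ref{thm:ring} and deduces the results above. The classification of del Pezzo manifolds is used only for the case $r=\dim X-1$ of Theorem~\ref{thm:B}.

\subsection*{Conventions}
The ground field is $k=\CC$. As in \cite{LZ26a}, categories carry their standard dg enhancements, and functors and natural transformations are $k$-linear and enhanced. Commutators are graded with respect to the cohomological degree.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded singularity categories}\label{ss:sg}
Let $r\le n$. A \emph{ring of type $(n,r)$} is a finitely generated commutative graded algebra $A=\bigoplus_{w\ge0}A_w$ with $A_0=k$, which is Gorenstein of dimension $n+1$ with $\omega_A\simeq A(-r)$, and for which
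\[
p_A(u)=(1-u)^{n+1}\Hilb_A(u)
\]
is a polynomial. We put $c(A)=n-r$ and $\fm_A=A_{>0}$, and we call the internal degree the \emph{weight}. Gorenstein duality gives $\Hilb_A(u^{-1})=(-1)^{n+1}u^r\Hilb_A(u)$, so $p_A$ is palindromic of degree $c(A)+1$.

A polynomial ring has $r\ge n+1$, so $A$ is singular. We write $a_1(A)\le\dots\le a_N(A)$ for the weights of a minimal system of generators; thus $N\ge n+2$. We put $a_{N+1}(A)=\infty$, and we write $b(A)\ge2$ for the least weight of a relation. We call $A$ a \emph{hypersurface} if it has only one minimal relation.

The graded singularity category $\Dsg(A)$ is the quotient of the bounded derived category of finitely generated graded modules by the perfect complexes. Let $\cC_A$ be its thick subcategory generated by the objects $k(w)$. We use the following standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\Dsg(A)$ is equivalent to the homotopy category of acyclic complexes of finitely generated graded free modules \cite{Buc21}. Every object is represented by a minimal such complex, its \emph{complete resolution}. If $A$ is a hypersurface, then $M\simeq M(-b(A))[2]$ for all $M$ \cite{Eis80}.
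\item\label{S2} $\cC_A$ consists of the objects which are perfect away from $\fm_A$. It is the idempotent completion of the quotient of $\Db(\mathrm{fl}\,A)$, the derived category of graded modules of finite length, by its perfect objects \cite[Section~2]{Orl11}, \cite[Appendix~A]{KMV11}.
\item\label{S3} $\cC_A$ has the Serre functor $(-r)[n]$ \cite{AR87}.
\end{enumerate}
The proof of \ref{S2} is the same with or without a grading, and uses the Koszul complex $K(g)$ of a system of parameters $g$ of large weight. A maximal Cohen--Macaulay module $L$ which is locally free away from $\fm_A$ is a summand of $L\otimes K(g)$ in $\Dsg(A)$. A map from a perfect complex $F$ to a complex of finite length factors through $F\otimes K(g)$.

The following is Orlov's theorem, combined with the description of the twist in \cite[Section~5]{KMV11}.

\begin{proposition}\label{prop:orlov}
Let $(X,H)$ be as in Theorem~\ref{thm:C}, but allow $0\le r\le n$. Then $A=\bigoplus_wH^0(X,H^w)$ is a ring of type $(n,r)$, and there is an equivalence $\Ku(X,H)\simeq\cC_A$ carrying $\Rot_X$ to $(1)$. It is compatible with isomorphisms of polarized varieties.
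\end{proposition}

\begin{proof}
The vanishing of intermediate cohomology makes $A$ Cohen--Macaulay, and $\omega_A=\bigoplus_wH^0(\omega_X\otimes H^w)=A(-r)$. The Hilbert function is eventually polynomial, so $p_A$ is a polynomial.

Put $\Gamma_{\ge i}F=\bigoplus_{w\ge i}\RG(X,F(wH))$. By \cite[Theorem~2.5 and its proof]{Orl09}, the functor $\Gamma_{\ge1-r}$ identifies $\Db(X)/\langle\cO_X,\dots,\cO_X((r-1)H)\rangle$ with $\Dsg(A)$. On the right orthogonal of these line bundles it agrees with $\Gamma_{\ge1}$, and by \ref{S2} it identifies $\Ku(X,H)$ with $\cC_A$. The cone of
\[
\RG(X,F(H))\otimes A\longrightarrow\Gamma_{\ge0}(F(H))=(\Gamma_{\ge1}F)(1)
\]
is acyclic in weight zero, and its part of positive weight is $\Gamma_{\ge1}(\Rot_XF)$. The source is perfect. Hence $\Gamma_{\ge1}\circ\Rot_X\simeq(1)\circ\Gamma_{\ge1}$ as functors to $\Dsg(A)$.
\end{proof}

\subsection{Stable cohomology of the residue field}
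Put $\TExt_A^{i,w}(M,M')=\Hom_{\Dsg(A)}(M,M'(w)[i])$, and grade ordinary Ext groups in the same way. The bidegree $(i,w)$ has \emph{degree} $i$, \emph{weight} $w$ and \emph{height} $i+w$. The Poincar\'e series of a bigraded space $E$ is $\sum\dim E^{i,w}s^iu^w$.

\begin{lemma}\label{lem:series}
Let $A$ have type $(n,r)$, and write $a_i=a_i(A)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The Poincar\'e series of $\Ext_A(k,k)$ is $P=P_N\prod_{i=1}^N(1+su^{-a_i})$. Here $P_N$ has nonnegative coefficients and constant term $1$, and its other monomials have degree at least $2$ and height at most $2-b(A)$. The Betti numbers of $k$ are bounded if and only if $A$ is a hypersurface.
\item The map $\Ext_A(k,k)\to\TExt_A(k,k)$ is injective, and its cokernel has Poincar\'e series $s^nu^{-r}P(s^{-1},u^{-1})$. In particular, if $c(A)\ge1$, then $\Ext_A(k,k)$ is the part of $\TExt_A(k,k)$ of height at most zero.
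\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a minimal model of $A$ over the polynomial ring on its generators. By \cite[Sections~7.1 and~7.2]{Avr98}, $P_N$ is a product over the adjoined variables. A variable of homological degree $l\ge1$ and weight $w$ contributes $1+s^{l+1}u^{-w}$ if $l$ is even, and $(1-s^{l+1}u^{-w})^{-1}$ if $l$ is odd. We must show that $w-l\ge b(A)-1$. For $l=1$ the variables correspond to the minimal relations, so this is clear. For $l\ge2$ the differential of the variable is nonzero and decomposable, so it involves a monomial with at least two factors, one of them of positive homological degree. By induction $w-(l-1)\ge(b(A)-1)+1$, as required. Finally, $P_N=(1-s^2u^{-b(A)})^{-1}$ for a hypersurface, while two relations already give unbounded Betti numbers.

(2) Injectivity for singular rings is Martsinkovsky's theorem \cite{Mar96,AV07}. The fibre of the map from $\RHom_A(k,k)$ to its stable version is $\RHom_A(k,A)\otimes^L_Ak\simeq(k\otimes^L_Ak)(r)[-n-1]$ \cite[Sections~1 and~2]{AV07}. This gives the series of the cokernel, whose monomials have height at least $n-r$.
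\end{proof}

In particular $\End(k)=k$ in $\cC_A$ when $c(A)\ge1$. A homogeneous element of $\TExt_A(k,k)$ with a one-sided inverse is then an isomorphism.

\begin{lemma}\label{lem:period}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $k\simeq k(w)[i]$ in $\cC_A$ and $(i,w)\ne(0,0)$, then $A$ is a hypersurface and $2w=-i\,b(A)$.
\item Suppose that $\cC_A\simeq\cC_B$ by an equivalence commuting with $(1)$. Then either both rings are hypersurfaces and $b(A)=b(B)$, or neither is a hypersurface and they have the same type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each degree of $\TExt_A(k,k)$ is finite-dimensional, so $k\not\simeq k(w')$ for $w'\ne0$. Hence $i\ne0$, the Betti numbers of $k$ are bounded, and $A$ is a hypersurface. Then \ref{S1} gives $k\simeq k(2w+i\,b(A))$, so this twist is zero.

(2) If one ring is a hypersurface, transport the periodicity \ref{S1} to the other and apply (1). Otherwise compare the two Serre functors \ref{S3} on $k$, and apply (1) again.
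\end{proof}

We can now state the algebraic form of our result.

\begin{theorem}\label{thm:ring}
Let $A$ and $B$ be rings as above with $c(A),c(B)\ge1$, and let $\Phi\colon\cC_A\to\cC_B$ be an equivalence commuting with $(1)$. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c(A)\ge2$ and $c(B)\ge2$, or
\item $A$ is a hypersurface with an isolated singularity.
\end{enumerate}
Then $\Phi\simeq\varphi_*\circ(m)[l]$, where $m,l\in\ZZ$ and $\varphi_*$ is restriction along a graded isomorphism $\varphi\colon B\to A$.
\end{theorem}

\subsection{The twisting element of an equivalence}\label{ss:twist}
Fix $A$, $B$ and $\Phi$ as in Theorem~\ref{thm:ring}. Let $M$ be the complete resolution of $\Phi(k)$, and let $(\cE,d)$ be its bigraded dg algebra of $B$-linear endomorphisms. For a bigraded algebra $Z$ we put
\[
(Z\hot A)^{i,w}=\prod_{m\ge0}Z^{i,w-m}\otimes A_m.
\]
Power series rings are likewise completed separately in each bidegree.

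We recall Koszul duality. The cobar construction $A^!$ is the free algebra on the spaces $A_w^*$, $w\ge1$, placed in bidegree $(1,-w)$, with differential dual to multiplication. It is a cofibrant model of $\bigoplus_w\RHom_A(k,k(w))$. Sending $L$ to the twisted tensor product $L\otimes A^!$ identifies $\Db(\mathrm{fl}\,A)$ with the perfect weight-graded $A^!$-modules.

Since $\Phi$ commutes with $(1)$, it identifies the bigraded derived endomorphism algebras of $k$ and $M$; this is the functoriality of dg orbit categories \cite{Kel05}. Thus $H(\cE)\simeq\TExt_A(k,k)$, and there is a dg homomorphism $A^!\to\cE$ inducing the map of Lemma~\ref{lem:series}(2). Such a homomorphism is the same as an element
\[
\tau\in(\cE\hot\fm_A)^{1,0}\qquad\text{with}\qquad d\tau+\tau^2=0,
\]
and the restriction of $\Phi$ to $\Db(\mathrm{fl}\,A)$ is
\begin{equation}\label{eq:functor}
L\longmapsto(L\otimes_kM,\ d+\tau).
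\end{equation}
By \ref{S2} and the universal property of dg quotients \cite{Dri04}, restriction to $\Db(\mathrm{fl}\,A)$ is fully faithful on functors $\cC_A\to\cC_B$.

Put $\Omega_0=(\cE\hot A,\ d+[\tau,-])$. The elements of $A$ and of $B$ are central cycles in this dg algebra, so we can compare them there.

\begin{lemma}\label{lem:nonzero}
If $y\in B_a\setminus\fm_B^2$, $a\ge1$, is a boundary in $\Omega_0$, then $k\simeq k(-a)[1]$ in $\cC_B$.
\end{lemma}

\begin{proof}
A cochain bounding $y$ is a null-homotopy of multiplication by $y$ on the dg functor \eqref{eq:functor}. Since restriction is fully faithful and $\Phi$ is an equivalence, the enhanced transformation $y\colon\id\to(a)$ of $\cC_B$ is zero.

Choose $\xi\in\Ext_B^{1,-a}(k,k)=(\fm_B/\fm_B^2)_a^*$ with $\xi(y)\ne0$. Evaluating the null-homotopy on $\xi$ gives null-homotopies $h_1,h_2$ of $y$ on the source and target of $\xi$, such that $\xi h_1+h_2\xi$ is a boundary. Now let $h$ be a null-homotopy of $y$ on the minimal free resolution of $k$. The chain map $\xi h+h\xi$ acts on the zeroth term by $\pm\xi(y)$. Therefore $\xi(h-h_1)+(h-h_2)\xi$ is a nonzero scalar in $\TExt_B(k,k)$. Both $h-h_1$ and $h-h_2$ are cycles, so $\xi$ has a one-sided inverse.
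\end{proof}

\section{Matching the generators}\label{sec:gen}

In this section and the next we assume that $c(A),c(B)\ge2$. Let $(n,r)$ be the type of $A$, let $P$ be its series from Lemma~\ref{lem:series}, and put $a_i=a_i(A)$ and $b=\min\{b(A),b(B)\}$. We repeatedly use the Bianchi identity: for an odd element $\omega$ of a dg algebra, the \emph{curvature} $d\omega+\omega^2$ is killed by $d_\omega=d+[\omega,-]$.

\subsection{Definition}
For $0\le j\le N$ put
\begin{gather*}
c_j=c(A)+\sum_{i\le j}(a_i-1),\qquad\rho_j=\min\{a_{j+1}-1,\ b-2\},\\
P_j=P_N\prod_{i>j}(1+su^{-a_i}),\qquad\widehat P_j=P_j(s,u)+s^{n-j}u^{c_j-n+j}P_j(s^{-1},u^{-1}).
\end{gather*}
Then $c_j\ge2$, $\rho_j\ge0$ and $\widehat P_j=(1+su^{-a_{j+1}})\widehat P_{j+1}$. Call a bidegree \emph{lower} if it occurs in the first summand of $\widehat P_j$, and \emph{upper} if it occurs in the second. Lemma~\ref{lem:series} gives the first two of the following statements, and they imply the third.
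\begin{itemize}
\item[(L)] A lower bidegree is either $(0,0)$, which has multiplicity one, or it has positive degree and height at most $-\rho_j$.
\item[(U)] An upper bidegree either has degree $n-j$ and height $c_j$, or it has degree less than $n-j$ and height at least $c_j+\rho_j$.
\item[(C)] If the heights of an upper and a lower bidegree differ by at most $\rho_j$, then the lower one is $(0,0)$.
\end{itemize}

\begin{definition}\label{def:matching}
Suppose that $a_i(B)=a_i$ for $i\le j$, and let $t_1,\dots,t_j$ be central variables of bidegrees $(2,-a_i)$. A \emph{matching of length $j$} for $\Phi$ consists of elements $x_i\in A_{a_i}$ and $y_i\in B_{a_i}$ for $i\le j$, and an element $\omega\in(\cE[[t_1,\dots,t_j]]\hot A)^{1,0}$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item The $x_i$ are linearly independent modulo $\fm_A^2$, and the $y_i$ modulo $\fm_B^2$.
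\item We have $\omega|_{t_1=\dots=t_j=0}=\tau$ and $d\omega+\omega^2=\sum_it_i(y_i-x_i)$.
\item Let $\omega_0$ be the reduction of $\omega$ modulo $\fm_A$, and put $\delta=d+[\omega_0,-]$. Then the cohomology of $Z=(\cE[[t_1,\dots,t_j]],\delta)$ has Poincar\'e series $\widehat P_j$.
\end{enumerate}
\end{definition}

The curvature in (2) is central, so $Z$ and $\Omega=(Z\hot A,d_\omega)$ are dg algebras. Setting $t_i=0$ gives dg homomorphisms $Z\to\cE$ and $\Omega\to\Omega_0$. Differentiating (2) gives
\begin{equation}\label{eq:homotopy}
d_\omega(\partial\omega/\partial t_i)=y_i-x_i.
\end{equation}
By Lemma~\ref{lem:series}(2), $\tau$ is a matching of length zero.

The complex $\Omega/A$ has a complete filtration by the weight in $A$, with graded pieces $(Z/k)\otimes A_m$. Since $H^{0,0}(Z)=k$, we obtain the implication
\begin{equation}\label{eq:filtration}
H^{i,w}(Z)=0\ \text{ for all }w\le a\text{ with }(i,w)\ne(0,0)\quad\Longrightarrow\quad H^{i,a}(\Omega/A)=0.
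\end{equation}

\subsection{The first obstruction}

\begin{lemma}\label{lem:primary}
Fix a matching of length $j$ and an integer $1\le a\le a_{j+1}$. Assume that $a<b$ or $j\ge n+1$. Then for every $y\in B_a$ there is $x\in A_a$ such that $y-x$ is a boundary in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:filtration} and (L), it suffices to show that no upper bidegree has degree zero and height at most $a$. If $j\ge n+1$, all upper bidegrees have negative degree.

Let $a<b$. Then $\rho_j\ge a-1$, so $c_j+\rho_j>a$. By (U), the only remaining possibility is that $j=n$ and $c_n\le a$. Suppose that this occurs. The polynomial
\[
\bar p(u)=p_A(u)\prod_{i\le n}\frac{1-u^{a_i}}{1-u}=(1-u)\Hilb_A(u)\prod_{i\le n}(1-u^{a_i})
\]
is palindromic of degree $c_n+1$, so the coefficients of $u$ and $u^{c_n}$ in it are equal. On the other hand, $A$ has no relations of weight at most $a$, and $a_{n+1}\ge a$. Hence
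\[
\bar p(u)\equiv1-u+e\,u^a\pmod{u^{a+1}},
\]
where $e\ge0$ is the number of indices $i>n$ with $a_i=a$. As $2\le c_n\le a$, the first of the two coefficients is $-1$ and the second is nonnegative. This is a contradiction.
\end{proof}

\subsection{Higher homotopies}

\begin{lemma}\label{lem:higher}
Let $(Z,\delta)$ be a bigraded dg algebra with $H^{0,0}(Z)=k$. Let $y\in Z^{0,a}$ be central and of the form $y=\delta h$. Let $\xi\in Z^{1,-a}$ be a cycle such that, in $H(Z)$, we have $[h,\xi]=1$ and $\xi$ has no one-sided inverse. Let $t$ be a central variable of bidegree $(2,-a)$. Then there is an element $\eta=th'+t^2\eta_2+\cdots\in Z[[t]]^{1,0}$ such that
\[
\delta\eta+\eta^2=ty,\qquad[h',\xi]=1\ \text{ in }H(Z).
\]
Moreover, for $Z'=(Z[[t]],\delta+[\eta,-])$ there are exact sequences
\begin{equation}\label{eq:ses}
0\to H^{i,w}(Z')\to H^{i,w}(Z)\to H^{i-1,w+a}(Z')\to0.
\end{equation}
\end{lemma}

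\begin{proof}
Since $y$ is central, $h^2$ is a cycle and $[h,-]$ induces a derivation of $H(Z)$. Put $\psi=\xi h^2$. The classes of $\xi\psi$ and $\psi\xi$ are scalars, and they vanish because $\xi$ has no one-sided inverse. Using $[h,h^2]=0$, we find in $H(Z)$ that
\[
[h,\psi]=h^2,\qquad\psi^2=\psi\xi h^2=0.
\]
Hence $h'=h-\psi$ satisfies $\delta h'=y$, and in $H(Z)$ we have $[h',\xi]=1$ and $h'^2=0$. This solves the equation modulo $t^3$.

Suppose that $\delta\eta+\eta^2=ty+t^mo+t^{m+1}o'+\cdots$ with $m\ge3$. The Bianchi identity gives $\delta o=0$ and $[h',o]=-\delta o'$. Therefore $o=[h',\xi o]+\delta\beta$ for some $\beta$. Replace $\eta$ by $\eta-t^{m-1}\xi o-t^m\beta$. This leaves $h'$ unchanged, and it solves the equation modulo $t^{m+1}$, because $2m-2\ge m+1$. The corrections converge to the required $\eta$.

Write $[h',\xi]=1+\delta\gamma$. The differential of $\xi-t\gamma$ in $Z'$ is $tz$, where $z$ is a cycle congruent to $1$ modulo $t$. Since $z$ is invertible, $t$ is a boundary. So the long exact sequence of $0\to Z'\xrightarrow{t}Z'\to Z\to0$ breaks into the sequences \eqref{eq:ses}.
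\end{proof}

\subsection{Extending a matching}

\begin{proposition}\label{prop:extend}
Fix a matching of length $j$, and suppose that $a=a_{j+1}(B)$ is finite and at most $a_{j+1}$. Assume that $a<b$ or $j\ge n+1$. If the rings are hypersurfaces, assume also that $2a\ne b$. Then $a_{j+1}=a$, and the matching extends to one of length $j+1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:period}, $k\not\simeq k(-a)[1]$ in both $\cC_A$ and $\cC_B$. Choose $y\in B_a$ linearly independent of $y_1,\dots,y_j$ modulo $\fm_B^2$. Lemma~\ref{lem:primary} gives $x\in A_a$ and $\tilde h\in\Omega^{-1,a}$ with $d_\omega\tilde h=y-x$.

\emph{Step 1: $x$ is a new generator.} Suppose that $x$ lies in the span of $x_1,\dots,x_j$ modulo $\fm_A^2$. The $x_i$ generate $A$ in weights below $a$, so $x=q(x_1,\dots,x_j)$ for a polynomial $q$. By \eqref{eq:homotopy}, $y-q(y_1,\dots,y_j)$ is then a boundary in $\Omega$, hence in $\Omega_0$. This contradicts Lemma~\ref{lem:nonzero}.

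Thus $a_{j+1}=a$, and there is a graded homomorphism $\lambda\colon A\to k[\epsilon]/(\epsilon^2)$ with $\lambda(x_i)=0$ and $\lambda(x)=\epsilon$. Write $\lambda(\omega)=\omega_0-\epsilon\xi$ and $\lambda(\tilde h)=h+\epsilon h_1$. The equations for $\omega$ and $\tilde h$ give
\[
\delta\xi=0,\qquad\delta h=y,\qquad[h,\xi]=1+\delta h_1.
\]
A one-sided inverse of $\xi$ in $H(Z)$ would give one in $H(\cE)=\TExt_A(k,k)$, which is impossible. So Lemma~\ref{lem:higher} provides $\eta$, $h'$ and $Z'$, with $t=t_{j+1}$.

\emph{Step 2: the Poincar\'e series $P'$ of $H(Z')$ is $\widehat P_{j+1}$.} By \eqref{eq:ses}, both series give $\widehat P_j$ when multiplied by $1+su^{-a}$. Both have nonnegative coefficients. Hence the support of their difference is a union of full progressions $(i,w)+\ZZ(1,-a)$ contained in the support of $\widehat P_j$. Both series have constant term $1$, so it suffices to show that every such progression contains $(0,0)$.

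If $j\ge n+1$, then $(0,0)$ is the only bidegree of degree zero in $\widehat P_j$. If $a<b$, then $\rho_j=a-1$. The members of the progression are upper in very negative degrees and lower in very positive degrees, and each step decreases the height by $a-1$. So the progression contains $(0,0)$ by (C).

\emph{Step 3: lifting from $k$ to $A$.} The element $\omega'=\omega+\eta$ has curvature
\[
\sum_{i\le j}t_i(y_i-x_i)+ty+to,\qquad o\in(Z'\hot\fm_A)^{0,a}.
\]
We remove $o$ by induction on the weight $m\ge1$ in $A$. If $o\in Z'\hot A_{\ge m}$, the Bianchi identity shows that its leading term is a cycle in $Z'^{\,0,a-m}\otimes A_m$. Since $c_{j+1}\ge a+1$, Step~2 gives $H^{0,a-m}(Z')=0$ for $m\ne a$. For such $m$ the leading term is the boundary of some $\beta\in Z'\otimes A_m$, and we replace $\omega'$ by $\omega'-t\beta$. For $m=a$ the leading term is a boundary minus an element $x'\in A_a$. We remove the boundary in the same way and keep the central term $-tx'$ in the curvature. In the limit,
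\[
d\omega'+\omega'^2=\sum_{i\le j}t_i(y_i-x_i)+t(y-x').
\]
The reductions of $\omega'$ modulo $t$ and modulo $\fm_A$ have not changed.

Finally, apply $\lambda$ to this equation and take the coefficient of $\epsilon t$. We find that $\lambda(x')=[h',\xi]\,\epsilon=\epsilon$, the commutator being computed in $H(Z)$. So $x_{j+1}=x'$, $y_{j+1}=y$ and $\omega'$ extend the matching.
\end{proof}

\begin{corollary}\label{cor:matching}
There is an integer $j$ such that both $\Phi$ and $\Phi^{-1}$ have matchings of length $j$, and such that $a=\min\{a_{j+1}(A),a_{j+1}(B)\}$ satisfies the following.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If the rings are hypersurfaces, then $a\ge b/2$.
\item If they are not, then $a\ge b$ and $j\ne n+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Start with $j=0$. In case (1), continue as long as $a<b/2$. In case (2), where both rings have the same $n$ by Lemma~\ref{lem:period}, continue as long as $a<b$, or $j\ge n+1$ and $a<\infty$. At each stage, Proposition~\ref{prop:extend} applies to the functor whose target attains the minimum $a$. It shows that both rings attain the minimum, so it applies to the inverse functor too. In case (2) the process cannot stop at $j=n+1$, because both rings have at least $n+2$ generators.
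\end{proof}

\section{Matching a relation}\label{sec:rel}

Assume now that the rings are not hypersurfaces. The conclusion of Theorem~\ref{thm:ring} is symmetric in $\Phi$ and $\Phi^{-1}$, so we may assume that $b=b(B)$. Fix a matching as in Corollary~\ref{cor:matching}(2). Then $\rho_j=b-2$.

\subsection{The Weyl relation}

\begin{proposition}\label{prop:weyl}
There are a $B$-linear derivation $D$ of $Z$ of bidegree $(-2,b)$ commuting with $\delta$, a cycle $\chi\in Z^{2,-b}$ and an element $h\in Z^{-2,b}$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $D\chi=1$ in $H(Z)$;
\item the operators induced by $h$ and $\chi$ on $M\otimes_Bk$ through $Z\to\cE$ satisfy $[h,\chi]=1$;
\item $D$ is injective on $H^{i,w}(Z)$ for all $i$ and all $w>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
A relation of $B$ of weight $b$ involves only generators of smaller weight. So there is a nonzero polynomial $q$ of weight $b$ in $j$ variables, without linear term, such that $q(y)=0$. Choose homogeneous polynomials $q_i$ in $2j$ variables for which
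\[
q(y)-q(x)=\sum_iq_i(x,y)(y_i-x_i)
\]
is a polynomial identity. They have no constant terms. Put $\vartheta=\sum_iq_i(x,y)\,\partial/\partial t_i$. By \eqref{eq:homotopy}, $d_\omega(\vartheta\omega)=-q(x)$, so $\vartheta\omega$ is a cycle of bidegree $(-1,b)$ in $\Omega/A$.

Since $j\ne n+1$, an upper bidegree of degree $-1$ has height at least $c_j+b-2\ge b$, hence weight greater than $b$. By (L) and \eqref{eq:filtration}, $H^{-1,b}(\Omega/A)=0$. Therefore $\vartheta\omega=d_\omega\tilde h$ for some $\tilde h\in\Omega^{-2,b}$, and consequently $q(x)=0$ in $A$.

Let $\vartheta_0$ and $h$ be the reductions of $\vartheta$ and $\tilde h$ modulo $\fm_A$, and put $D=\vartheta_0+[h,-]$. Then $[D,\delta]=[\vartheta_0\omega_0-\delta h,-]=0$.

(1) Write $A=Q/I$, where $Q$ is the polynomial ring on a minimal system of generators extending $x_1,\dots,x_j$. Then $I$ vanishes in weights below $b$, and $0\ne q\in I_b$. So there is a homogeneous ideal $I'$ with $I=I'\oplus kq$. The image $\phi$ of $q$ in $A'=Q/I'$ spans the kernel of $A'\to A$ and is killed by $A'_{>0}$. Lift $\omega$ and $\tilde h$ to elements $\omega'$ and $\tilde h'$ over $A'$, and define $\vartheta$ over $A'$ by the same formula. Then
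\[
d\omega'+\omega'^2=\sum_it_i(y_i-x_i)+\phi\chi,\qquad\vartheta\omega'=d_{\omega'}\tilde h'+\phi\beta
\]
for some $\chi\in Z^{2,-b}$ and $\beta\in Z^{-1,0}$. By the Bianchi identity, $\delta\chi=0$. Applying $\vartheta$ to the first equation and $d_{\omega'}$ to the second gives
\[
-\phi+\phi\,\vartheta_0\chi=d_{\omega'}(\vartheta\omega')=\phi\,[\chi,h]+\phi\,\delta\beta.
\]
Thus $D\chi=\vartheta_0\chi+[h,\chi]=1+\delta\beta$.

(2) The element $\vartheta_0\chi$ lies in $\fm_BZ$, so it acts by zero on $M\otimes_Bk$. So does $\delta\beta$, because $M$ is minimal.

(3) Let $0\ne e\in H^{i,w}(Z)$ with $w>0$ and $De=0$. By (L) the bidegree of $e$ is upper. We have $D^m(\chi^me)=m!\,e$, so all the classes $\chi^me$ are nonzero. For large $m$ their bidegrees are lower, and each step decreases the height by $b-2=\rho_j$. By (C), some $\chi^me$ with $m\ge1$ is a nonzero scalar. Then the image of $\chi$ in $\TExt_A(k,k)$ is an isomorphism, contrary to Lemma~\ref{lem:period}(1).
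\end{proof}

\subsection{Splitting of tensor products}

\begin{proposition}\label{prop:split}
Let $F$ be a minimal bounded complex of finitely generated graded free $B$-modules, with a homogeneous basis $e_1,\dots,e_p$ of nondecreasing weight. Then the complex $F\otimes_BM$ is a direct sum of $p$ shifted and twisted copies of $M$, one of which is $e_1\otimes M$.
\end{proposition}

\begin{proof}
By minimality, the differential $\partial e_m$ involves only basis vectors of strictly smaller weight. We construct by induction homogeneous cycles
\[
\tilde e_m\in e_m\otimes1+\sum_{l<m}e_l\otimes Z\subset F\otimes_BZ.
\]
Suppose that $\tilde e_1,\dots,\tilde e_{m-1}$ have been found. They are a basis of the right dg $Z$-module $\bigoplus_{l<m}e_l\otimes Z$, so their classes are a basis of its cohomology over $H(Z)$. Write the class of the cycle $\partial e_m\otimes1$ as $\sum_{l<m}[\tilde e_l]z_l$. Only indices $l$ for which $e_l$ has smaller weight than $e_m$ occur, so every nonzero $z_l\in H(Z)$ has positive weight.

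The chain map $1\otimes D$ kills $\partial e_m\otimes1$, and it sends $\tilde e_l$ into the span of the $\tilde e_{l'}$ with $l'<l$. If $l$ is the largest index with $z_l\ne0$, it follows that $Dz_l=0$. This contradicts Proposition~\ref{prop:weyl}(3). Hence $\partial e_m\otimes1$ is a boundary in $\bigoplus_{l<m}e_l\otimes Z$, and $\tilde e_m$ exists.

The images of the $\tilde e_m$ in $F\otimes_B\cE=\Hom_B(M,F\otimes_BM)$ are chain maps. Together they form a unitriangular matrix, which is the required isomorphism.
\end{proof}

\section{Recognizing the residue field}\label{sec:res}

We keep the assumptions of Section~\ref{sec:rel}. The only properties of $M$ needed here are Propositions~\ref{prop:weyl}(2) and~\ref{prop:split}, and the equality $\End(M)=k$.

\subsection{The module of stable maps to the residue field}
Put $U=\Ext_B(k,k)$ and $V=\TExt_B(M,k)=\Hom_B(M,k)$. Single superscripts denote the cohomological degree. Each $V^i$ is finite-dimensional, and $V$ is a left $U$-module. The transposes of the operators in Proposition~\ref{prop:weyl}(2) are operators $\chi$ and $h$ on $V$, of degrees $2$ and $-2$, with $[\chi,h]=1$. The operator $\chi$ is $U$-linear, since it is induced by an endomorphism of $M$.

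For $m\ge0$ let $F=(F_m\to\dots\to F_0)$ be the beginning of the minimal free resolution of $k$ over $B$. Put
\[
W=F^\vee\otimes_Bk=U/U^{>m},\qquad V_F=\TExt_B(M,F^\vee\otimes_Bk)=W\otimes V.
\]
An element $\alpha\in U$ acts on $V_F$ through the morphism $1_{F^\vee}\otimes\alpha$. This module has two descriptions.
\begin{enumerate}[label=(\alph*)]
\item\label{Va} The element $\alpha$ acts on $W\otimes V$ by a matrix with entries in $U$. Modulo $U^{>0}$ this matrix is the effect of $1_{F^\vee}\otimes\alpha$ on cohomology, which is left multiplication by $\alpha$ on $W$. A filtration of $F^\vee$ by subcomplexes with free quotients of rank one gives a filtration of $V_F$ by submodules $W'\otimes V$, whose quotients are shifts of $V$.
\item\label{Vb} By adjunction $V_F\simeq\TExt_B(F\otimes_BM,k)$. By Proposition~\ref{prop:split}, the $U$-module $V_F$ is a finite direct sum of shifts of $V$, and the projection $V_F\to W^0\otimes V=V$ has a $U$-linear section.
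\end{enumerate}

\begin{lemma}\label{lem:bounded}
For some $i_0$, the submodule $T=U\cdot V^{\le i_0}$ is bounded above in degree.
\end{lemma}

\begin{proof}
Let $T_0\subset V$ be the submodule of elements killed by a power of $\chi$. Suppose that $0\ne v\in V^{2l+\varepsilon}$ and $\chi v=0$, where $l\ge0$ and $\varepsilon\in\{0,1\}$. Then $h^lv\in V^\varepsilon$ is killed by $\chi^{l+1}$, while $\chi^lh^lv=l!\,v\ne0$. Since $V^0\oplus V^1$ is finite-dimensional, $l$ is bounded. So $\chi$ is injective in large degrees, and $T_0$ is bounded above.

On $\bar V=V/T_0$ the operator $\chi$ is injective. Hence there is a constant $C$ with $\dim\bar V^i\le C$ for all $i\le1$. As $B$ is not a hypersurface, we can choose $m$ with $\dim U^m>2C^2$. Then some nonzero $\alpha\in U^m$ kills $\bar V^{-m}$ and $\bar V^{1-m}$. Since $\chi$ is injective and commutes with $\alpha$, we get $\alpha V^{\le1-m}\subset T_0$. Form $V_F$ with this $m$. By \ref{Vb}, for $i_0\ll0$ the space $\alpha V_F^{\le i_0}$ lies in a submodule $K\subset V_F$ which is bounded above.

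We claim that $K\subset W\otimes T'$ for a submodule $T'\subset V$ which is bounded above. Use the filtration in \ref{Va}. The image $T_1$ of $K$ in its top quotient $V$ is bounded above. The image of $K$ in $W\otimes(V/T_1)$ lies in the next step of the filtration, and we repeat the argument with $V/T_1$ in place of $V$. After finitely many steps we obtain $T'$.

For $v\in V^{\le i_0}$, the component of $\alpha\cdot(1\otimes v)\in K$ in $W^m\otimes V$ is $\pm\alpha\otimes v$, by \ref{Va}. Hence $v\in T'$, and $T\subset T'$.
\end{proof}

\begin{lemma}\label{lem:free}
Homogeneous elements $v_\nu\in V$ which are linearly independent modulo $U^{>0}V$ are linearly independent over $U$.
\end{lemma}

\begin{proof}
Suppose that $\sum\alpha_\nu v_\nu=0$ is a nontrivial homogeneous relation, and take $m$ at least as large as the degrees of the $\alpha_\nu$. Compose the section in \ref{Vb} with the projection to $W\otimes(V/U^{>0}V)$. By \ref{Va} this map is $U$-linear, where $U$ acts on the target through $W$ alone. It sends $v_\nu$ to $1\otimes\bar v_\nu$ plus terms of positive degree in $W$. Apply it to the relation and take the component of lowest degree in $W$. We obtain $\sum\pm\alpha_\nu\otimes\bar v_\nu=0$, the sum being over the nonzero $\alpha_\nu$ of least degree. This contradicts the independence of the $\bar v_\nu$.
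\end{proof}

\subsection{The image of the residue field}

\begin{proposition}\label{prop:residue}
There are integers $m,l$ with $M\simeq k(m)[l]$ in $\cC_B$.
\end{proposition}

\begin{proof}
Take $i_0$ and $T$ as in Lemma~\ref{lem:bounded}. Choose bihomogeneous elements $v_\nu\in V$ lifting a basis of $V/(T+U^{>0}V)$. They have degree greater than $i_0$, and there are finitely many in each degree. By Lemma~\ref{lem:free} they generate a free submodule $V'\subset V^{\ge i_0}$. Since $V/T$ is bounded below, Nakayama's lemma gives $V=V'+T$. Hence $V^{\ge i_0}/V'$ is finite-dimensional.

Let $M_0$ be the quotient complex of $M$ consisting of the terms of degree at most $-i_0$. It is a minimal free resolution of a shifted module, it represents $M$ in $\Dsg(B)$, and $\Ext_B(M_0,k)=V^{\ge i_0}$ as a $U$-module. The $v_\nu$ define a chain map
\[
M_0\longrightarrow L=\bigoplus_\nu k(w_\nu)[i_\nu],
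\]
where $(i_\nu,w_\nu)$ is the bidegree of $v_\nu$. The complex $L$ is bounded above and has finite-dimensional terms. On $\Ext_B(-,k)$ this map induces the inclusion $V'\subset V^{\ge i_0}$. So the minimal free resolution of its cone has finite total rank, and the cone is perfect. It follows that $L$ is bounded, and that $M\simeq L$ in $\Dsg(B)$. Since $\End(M)=k$, the sum has exactly one term.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Hypersurfaces}

\begin{proposition}\label{prop:hyp}
In the setting of Theorem~\ref{thm:ring}, suppose that the rings are hypersurfaces. Then again $M\simeq k(m)[l]$ for some $m,l$.
\end{proposition}

\begin{proof}
Put $b=b(A)=b(B)$. We first show that every generator $y$ of $B$ is cohomologous in $\Omega_0$ to an element of $\fm_A$.

Suppose that (i) holds, and let $n'+1=\dim B$. Since $p_B=(1-u)^{n'+1}(1-u^b)/\prod_i(1-u^{a_i(B)})$ is a polynomial, the weights $a_i(B)$ are pairwise coprime and divide $b$. If one of them were equal to $b$, we would have $p_B=1$, which is excluded. So they are all at most $b/2$. Take a matching as in Corollary~\ref{cor:matching}(1). The claim follows from \eqref{eq:homotopy} for the matched generators, and from Lemma~\ref{lem:primary} with $a=b/2$ for the others.

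Suppose that (ii) holds. Here we follow the computation of Hua and Keller \cite{HK24}. With its twisted differential, $A^!\hot A$ is the Hochschild cochain complex of $A$. By Lemma~\ref{lem:series}(2) and the filtration by weight in $A$, the map $\mathrm{HH}^i(A)\to H^i(\Omega_0)$ is bijective for $i>n+1$. If $q$ is the equation of $A$, then $\mathrm{HH}^*(A)$ is the cohomology of the complex $A[\chi]\otimes\Lambda(\xi_1,\dots,\xi_N)$ with differential $\xi_i\mapsto(\partial q/\partial x_i)\chi$, where $\chi$ is the periodicity operator, of degree two \cite{GGRV92,HK24}. The partial derivatives form a regular sequence in the polynomial ring, so their Koszul homology over $A$ is concentrated in degrees $0$ and $1$. Thus $\mathrm{HH}^{2i}(A)=A\chi^i$. Now $\chi$ is invertible in $\TExt_A(k,k)$, hence, by the same filtration, in $H(\Omega_0)$. So $A\to H^0(\Omega_0)$ is surjective, which proves the claim.

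Reducing modulo $\fm_A$, we see that every generator of $B$ is null-homotopic on $M$. Therefore $M$ is a direct summand of $M\otimes_BK$, where $K$ is the Koszul complex on the generators. Write $B=Q/(q')$ with $Q$ the polynomial ring on them, and replace $B$ by the quasi-isomorphic dg algebra $Q[\epsilon]$ with $\partial\epsilon=q'$. The object $M$ is represented by a reduced matrix factorization, that is, by a two-term complex of free $Q$-modules on which both the differential and $\epsilon$ have entries in $Q_{>0}$. Then $M\otimes_BK\simeq M\otimes_Qk$, and on this complex the differential, $\epsilon$ and $Q_{>0}$ all act by zero. So it is a sum of objects $k(m)[l]$. Since $\End(M)=k$, the object $M$ is one of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ring}}
By Lemma~\ref{lem:period}(2) and Propositions~\ref{prop:residue} and~\ref{prop:hyp}, we may assume after a twist and a shift that $\Phi(k)=k$. Then $\cE$ is the endomorphism algebra of the complete resolution of $k$ over $B$. Section~\ref{ss:twist} gives a homomorphism $A^!\to\cE$ describing $\Phi$, and a homomorphism $B^!\to\cE$ describing the identity of $\cC_B$.

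Let $\cE'\subset\cE$ be the dg subalgebra spanned by the elements of negative height and the cycles of height zero. The algebras $A^!$ and $B^!$ are concentrated in heights at most zero, so both homomorphisms land in $\cE'$. By Lemma~\ref{lem:series}(2), both are quasi-isomorphisms to $\cE'$. Since $A^!$ is cofibrant, the first factors up to homotopy through a quasi-isomorphism $g\colon A^!\to B^!$ of bigraded dg algebras.

The parts of degree one of these algebras are their spaces of generators, $\fm_A^*$ and $\fm_B^*$. As $g$ commutes with the differentials, its restriction to degree one is dual to a graded algebra homomorphism $\varphi\colon B\to A$. Suppose that $\varphi$ is bijective in weights below $w$. Then the part of $g$ of weight $-w$ is a quasi-isomorphism which is bijective in all degrees other than one, so it is bijective in degree one as well. By induction, $\varphi$ is an isomorphism.

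Homotopic homomorphisms $A^!\to\cE$ define isomorphic functors \eqref{eq:functor}. So $\Phi$ and $\varphi_*$ have isomorphic restrictions to $\Db(\mathrm{fl}\,A)$. Since restriction is fully faithful, $\Phi\simeq\varphi_*$. \qed

\subsection{Proofs of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}}
Let $A$ and $B$ be the section rings of $(X,H_X)$ and $(Y,H_Y)$. A graded isomorphism $B\to A$ is the same as an isomorphism $f\colon X\to Y$ together with an identification $f^*H_Y\simeq H_X$. Theorem~\ref{thm:C} therefore follows from Proposition~\ref{prop:orlov} and Theorem~\ref{thm:ring}(i).

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
By Kodaira vanishing, Proposition~\ref{prop:orlov} applies to $X$. The ring $A$ has an isolated singularity, and $c(A)\ge1$. The pair $(Y,H_Y)$ is not $(\PP^m,\cO(1))$, whose Kuznetsov component is zero. It is not a quadric either: otherwise $k\simeq k(2)[-2]$ in $\cC_A$, giving a class of height zero and negative degree, contrary to Lemma~\ref{lem:series}(2). By \cite{KO73}, $c(B)\ge1$.

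If $A$ is a hypersurface, Theorem~\ref{thm:ring}(ii) shows that the equivalence is standard. Otherwise $A$ and $B$ have the same type $(n,r)$ by Lemma~\ref{lem:period}(2), and Theorem~\ref{thm:ring}(i) applies when $r\le n-2$. This proves Theorem~\ref{thm:A}.

For Theorem~\ref{thm:B} it remains to consider two del Pezzo manifolds of the same dimension $n$, with $r=n-1$, whose section rings are not hypersurfaces. We first show that their degrees agree. Let $u$ act on Grothendieck groups by $(-1)$, and extend scalars from $\ZZ[u^{\pm1}]$ to $\Lambda=\QQ[u^{\pm1},(1-u)^{-1}]$. Since $1-u$ is nilpotent on $K_0(X)$, the Grothendieck group of graded $A$-modules is generated over $\Lambda$ by $[k]$, and the Hilbert series identifies it with $\Lambda$. Hence $K_0(\cC_A)\otimes\Lambda\simeq\Lambda/(p_A)$. Here $p_A=1+(e-2)u+u^2$ with $e=H_X^n$. So $e=H_Y^n$ as well.

We now use the classification of del Pezzo manifolds \cite[Section~8]{Fuj90}. For $e\le3$ the section ring is a hypersurface. For $e\ge5$ the pair $(n,e)$ determines the polarized manifold, with two exceptions. If $(n,e)=(3,6)$, the manifolds are $(\PP^1)^3$ and the flag threefold, and $K_0(\Ku)$ has rank $6$ and $4$ respectively. If $(n,e)=(2,8)$, they are $\PP^1\times\PP^1$ and the blow-up of $\PP^2$ at a point. These are distinguished by the symmetrized Euler form on $K_0(\cO^\perp)$, which takes only even values for the first surface but not for the second \cite[Remark~6.4]{LZ26a}.

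For $e=4$, $X$ is an intersection of two quadrics in $\PP^{n+2}$. By simultaneous diagonalization, it is determined by the $n+3$ points of the pencil $\PP^1$ corresponding to singular quadrics. By \cite[Corollary~5.7]{Kuz08}, $\Ku(X,H_X)\simeq\Db(C)$. For odd $n$, $C$ is the double cover of $\PP^1$ branched at these points, of genus at least two. For even $n$, it is the weighted projective line with weight two at these points, which is of wild type. In both cases $\Db(C)$ determines $C$ \cite{BO01,LM00}, hence the configuration of points, hence $(X,H_X)$.
\end{proof}

\subsection{Perry's conjecture}

\begin{proof}[Proof of Corollary~\ref{cor:Perry}]
Let $A$ and $B$ be the anticanonical rings, and put $e=\dim X-\dim Y$. Since $\Phi$ commutes with the Serre functors, $\Phi\Rot_X\simeq\Rot_Y\Phi[e]$. Suppose that $e\ge1$, and put $M=\Phi(k)$. By Lemma~\ref{lem:series} there are arbitrarily large $w$ such that, for some $i\le w$,
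\[
0\ne\TExt_A^{i,-w}(k,k)\simeq\TExt_B^{i-ew,-w}(M,M).
\]
Here $i-ew\le0$. However, for every $i_0$ the weights of the part of $\TExt_B(k,k)$ of degree at most $i_0$ are bounded below, again by Lemma~\ref{lem:series}. This property passes to all pairs of objects of $\cC_B$, and we have a contradiction. By symmetry $e=0$, so $\Phi$ commutes with rotation.

In dimension one both varieties are $\PP^1$. In higher dimensions Theorem~\ref{thm:B} gives $X\simeq Y$, and in dimension at least three Theorem~\ref{thm:A} gives the form of $\Phi$.

Finally, suppose that $A$ is not a hypersurface and that $f_*\mathsf S^m[l]\simeq\id$. Since $f_*$ fixes $k$, Lemma~\ref{lem:period}(1) gives $m=l=0$. Then $f_*$ fixes the ideal sheaf of every point, as these sheaves lie in $\cO_X^\perp$. Hence $f=\id$.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{ex:sharp}
Theorem~\ref{thm:A} fails for $r=\dim X-1$. Take $(X,H)=(\PP^2,\cO(3))$. Then $\cO^\perp=\langle\cO(-2),\cO(-1)\rangle$ is the derived category of the Kronecker quiver with three arrows. Successive mutations of this pair give exceptional objects $E_i$, $i\in\ZZ$, no two of which are isomorphic up to shift. The reflection functor is an autoequivalence with $E_i\mapsto E_{i+1}$ \cite{MY01}, and like every autoequivalence it commutes with $\Rot_X=\mathsf S^{-1}[2]$. Automorphisms of $\PP^2$ fix each $E_i$, and $\mathsf S$ sends $E_i$ to a shift of $E_{i-2}$. So the reflection functor is not standard.

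Theorem~\ref{thm:B} fails for $r=\dim X$. By Kn\"orrer periodicity, smooth quadrics of dimensions $n$ and $n+2$ have Kuznetsov components which are equivalent compatibly with rotation.
\end{example}

\begin{thebibliography}{GGRV92}
\bibitem[AR87]{AR87} M.~Auslander and I.~Reiten, \emph{Almost split sequences for $\ZZ$-graded rings}, Lecture Notes in Math. 1273, Springer, 1987.
\bibitem[Avr98]{Avr98} L.~L.~Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998.
\bibitem[AV07]{AV07} L.~L.~Avramov and O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. 213 (2007).
\bibitem[BO01]{BO01} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001).
\bibitem[Buc21]{Buc21} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
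\bibitem[Dri04]{Dri04} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).
\bibitem[Eis80]{Eis80} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).
\bibitem[Ela26]{Ela26} A.~Elagin, \emph{A categorical Torelli theorem for quartic del Pezzo surfaces}, arXiv:2603.26579.
\bibitem[FLZ24]{FLZ24} S.~Feyzbakhsh, Zhiyu Liu and S.~Zhang, \emph{New perspectives on categorical Torelli theorems for del Pezzo threefolds}, J. Math. Pures Appl. 191 (2024).
\bibitem[Fuj90]{Fuj90} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, Cambridge Univ. Press, 1990.
\bibitem[GGRV92]{GGRV92} J.~A.~Guccione, J.~J.~Guccione, M.~J.~Redondo and O.~E.~Villamayor, \emph{Hochschild and cyclic homology of hypersurfaces}, Adv. Math. 95 (1992).
\bibitem[HK24]{HK24} Z.~Hua and B.~Keller, \emph{Cluster categories and rational curves}, Geom. Topol. 28 (2024).
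\bibitem[Huy17]{Huy17} D.~Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. 153 (2017).
\bibitem[HR19]{HR19} D.~Huybrechts and J.~V.~Rennemo, \emph{Hochschild cohomology versus the Jacobian ring and the Torelli theorem for cubic fourfolds}, Algebr. Geom. 6 (2019).
\bibitem[Kel05]{Kel05} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005).
\bibitem[KMV11]{KMV11} B.~Keller, D.~Murfet and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011); section numbers refer to arXiv:0803.0720.
\bibitem[KO73]{KO73} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).
\bibitem[Kuz08]{Kuz08} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).
\bibitem[Kuz19]{Kuz19} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. 753 (2019).
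\bibitem[LM00]{LM00} H.~Lenzing and H.~Meltzer, \emph{The automorphism group of the derived category for a weighted projective line}, Comm. Algebra 28 (2000).
\bibitem[LRZ24]{LRZ24} X.~Lin, J.~V.~Rennemo and S.~Zhang, \emph{IVHS via Kuznetsov components and categorical Torelli theorems for weighted hypersurfaces}, arXiv preprint, 2024.
\bibitem[LZ25]{LZ25} X.~Lin and S.~Zhang, \emph{Serre algebra, matrix factorizations and categorical Torelli theorem for hypersurfaces}, Math. Ann. 391 (2025).
\bibitem[LZ26a]{LZ26a} X.~Lin and S.~Zhang, \emph{Categorical Torelli theorem for smooth Fano varieties}, arXiv preprint, October 2026.
\bibitem[LZ26b]{LZ26b} X.~Lin and S.~Zhang, \emph{Categorical Torelli and Fourier--Mukai partners of hypersurfaces}, arXiv:2611.05915.
\bibitem[Liu23]{Liu23} Ziqi Liu, \emph{On Fourier--Mukai type autoequivalences of Kuznetsov components of cubic threefolds}, arXiv:2304.12669.
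\bibitem[Ma26]{Ma26} Ma, preprint, 2026; cited after \cite{LZ26a}.
\bibitem[Mar96]{Mar96} A.~Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra 110 (1996).
\bibitem[MY01]{MY01} J.~Miyachi and A.~Yekutieli, \emph{Derived Picard groups of finite-dimensional hereditary algebras}, Compositio Math. 129 (2001).
\bibitem[Orl09]{Orl09} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270, Birkh\"auser, 2009; numbering as in arXiv:math/0503632.
\bibitem[Orl11]{Orl11} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011).
\bibitem[Pir24]{Pir24} D.~Pirozhkov, \emph{Categorical Torelli theorem for hypersurfaces}, Bull. Lond. Math. Soc. 56 (2024).
\bibitem[Sha69]{Sha69} J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra 12 (1969).
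\end{thebibliography}

\end{document}
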